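\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Distribution of distances in prime fields by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a subset of a prime field $\F_p$, and let $n\ge 6$. Pham and Vinh showed that the product set $A^n$ determines every distance, each with the expected frequency, already at sizes below the Iosevich--Rudnev threshold $p^{(n+1)/2}$. Their proof rests on Rudnev's point-plane incidence bound. We give a short proof that uses no incidence theorem and no dyadic pigeonholing. Its tools are one interpolation polynomial, one resultant, and Parseval's identity. It treats odd and even dimensions together and loses no logarithmic factors.
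\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{Er} asked how few distances a finite set in Euclidean space can determine. In the plane, Guth and Katz \cite{GK} answered this question up to a logarithmic factor. Falconer \cite{Fa} posed a continuous version, and the study of the problem over finite fields began with Bourgain, Katz, and Tao \cite{BKT}.

Let $q$ be an odd prime power. For $\mathbf{x},\mathbf{y}\in\F_q^n$ and $\mathcal{E}\subset\F_q^n$, put
\[\|\mathbf{x}-\mathbf{y}\|:=(x_1-y_1)^2+\cdots+(x_n-y_n)^2,\qquad \Delta(\mathcal{E}):=\{\|\mathbf{x}-\mathbf{y}\|\colon \mathbf{x},\mathbf{y}\in\mathcal{E}\}.\]
A theorem of Iosevich and Rudnev \cite{IR} gives $\Delta(\mathcal{E})=\F_q$ as soon as $|\mathcal{E}|\ge 4q^{(n+1)/2}$. For odd $n$, the examples of Hart, Iosevich, Koh, and Rudnev \cite{HIKR} rule out a smaller exponent in this generality. For Cartesian products, Chapman et al.\ \cite{CEHIK} obtained a positive proportion of the distances with a smaller exponent.

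Pham and Vinh \cite{PV} proved that over a prime field, in dimensions $n\ge 6$, a smaller exponent is enough for $A^n$ to determine all distances, and they counted the pairs at each distance. Their proof combines two Fourier estimates with a recursion for additive energies, of a type used by Shkredov \cite{Sh}. The recursion comes from a dyadic decomposition and Rudnev's point-plane incidence bound \cite{Ru,Ze}, which in turn depends on the theory of ruled surfaces. Cl\'ement and Pham \cite{CP} later treated dimension five using bisector energies.

Recently Lewko \cite{Le}, and independently Miao and Xie \cite{MX}, proved the Szemer\'edi--Trotter bound over $\F_p$ by the polynomial method. Building on this, Pham, Shen, Tran, and Xue \cite{PSTX} proved an incidence theorem for lines in three dimensions. They deduced that any set of more than $p^{n/2}$ points, with $n$ even, determines at least $cp/\log^2p$ distances.

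The purpose of this paper is to prove the theorem of Pham and Vinh directly, without quoting any of these results. Throughout, $p$ is an odd prime, $A\subset\F_p$ is non-empty, and $\nu_n(\lambda)$ is the number of pairs $(\mathbf{x},\mathbf{y})\in A^n\times A^n$ with $\|\mathbf{x}-\mathbf{y}\|=\lambda$. We write $X\sim Y$ for $Y/2\le X\le 3Y/2$. The letter $C$ denotes a large absolute constant; $C=10^6$ will do.

We begin with odd dimensions.

\begin{theorem}\label{odd}
Let $d\ge 3$, and suppose that
\[|A^{2d+1}|\ge C^{2d+1}p^{\frac{2d+2}{2}-\frac{3\cdot 2^{d-2}-d-1}{3\cdot 2^{d-1}-1}},\quad\text{that is,}\quad |A|\ge Cp^{\frac{3\cdot 2^{d-2}}{3\cdot 2^{d-1}-1}}.\]
Then $\Delta(A^{2d+1})=\F_p$, and $\nu_{2d+1}(\lambda)\sim p^{-1}|A|^{4d+2}$ for every $\lambda\in\F_p$.
\end{theorem}

The statement in even dimensions is as follows.

\begin{theorem}\label{even}
Let $d\ge 3$, and suppose that
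\[|A^{2d}|\ge C^{2d}p^{\frac{2d+1}{2}-\frac{2^d-2d-1}{2^{d+1}-2}},\quad\text{that is,}\quad |A|\ge Cp^{\frac{2^{d-1}}{2^d-1}}.\]
Then $\Delta(A^{2d})=\F_p$, and $\nu_{2d}(\lambda)\sim p^{-1}|A|^{4d}$ for every $\lambda\in\F_p$.
\end{theorem}

\begin{corollary}
If $|A|\ge Cp^{6/11}$, then $\Delta(A^7)=\F_p$. If $|A|\ge Cp^{4/7}$, then $\Delta(A^6)=\F_p$.
\end{corollary}

\begin{remark}
These are Theorems 1.1 and 1.3 of \cite{PV}, with the same exponents and with the logarithmic factor in the hypothesis removed. That factor is hidden there in the symbol $\gtrsim_d$. Although the symbol is defined with a negative power of the logarithm, the proof in \cite{PV} needs $|A|$ to exceed the threshold by a positive power of $\log p$, and we read the statements in that sense.
\end{remark}

The same argument recovers the result of \cite{PV} on dot products, again without logarithms.

\begin{theorem}\label{dot}
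If $|A|\ge Cp^{4/7}$, then for every $\lambda\in\F_p$ the number of pairs $(\mathbf{x},\mathbf{y})\in A^6\times A^6$ with $\mathbf{x}\cdot\mathbf{y}=\lambda$ is $\sim p^{-1}|A|^{12}$.
\end{theorem}

We keep the outline of \cite{PV}, namely an energy recursion followed by a Fourier estimate. What changes is the proof of the recursion. We view a probability distribution as a weight on the points of $A\times\F_p$, and choose a polynomial that vanishes at each point to an order proportional to its weight. This polynomial must vanish along every heavy line, and a resultant counts those lines. Since the orders of vanishing carry the weights, there is no need to split into level sets. The product structure keeps the rest short: it bounds the error in rounding the orders to integers, and it settles the degenerate factors of the polynomial by a count of slopes.

The closest earlier argument is that of Lewko \cite{Le}, and our Lemma \ref{heavy} is a weighted Szemer\'edi--Trotter bound for a special configuration. The slope variable, the divisibility condition \eqref{contact} with its degree count, and the use of a derivative in degree less than $p$ all appear in his paper. He interpolates on the lines, and then sums multiplicities on auxiliary lines over $\F_p(z)$ by means of a separate multiplicity lemma. We interpolate at the points and need neither device. Interpolation at points with unknown derivatives was introduced in list decoding by Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{BCPZZ}, and is also used in \cite{PSTX}. Multiplicities proportional to weights come from soft-decision decoding \cite{KV}. Differentiating a polynomial along curves lifted by their slopes goes back at least to Ellenberg, Solymosi, and Zahl \cite{ESZ}.

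\section{Preliminaries}

Put $N:=|A|$. A \emph{distribution} is a non-negative function $f$ on $\F_p$ with $\sum_u f(u)=1$. We write $\|f\|_2^2:=\sum_u f(u)^2$ and $(f*g)(u):=\sum_v f(v)g(u-v)$. Let $\mu$ be the distribution of $(a-b)^2$, where $a$ and $b$ are independent and uniform in $A$. Let $\mu_k$ be its $k$-fold convolution, with $\mu_0$ the unit mass at $0$. Then
\[\nu_n(\lambda)=N^{2n}\mu_n(\lambda).\]

Our first lemma is the classical estimate for bilinear character sums. It replaces both Fourier lemmas of \cite{PV}.

\begin{lemma}\label{fourier}
For all distributions $f,g$ and all $\lambda\in\F_p$,
\[\left|(\mu*f*g)(\lambda)-\frac1p\right|\le\frac{\sqrt p}{N}\,\|f\|_2\|g\|_2.\]
\end{lemma}

\begin{proof}
Fix a non-trivial additive character $\chi$, and put $\widehat f(s):=\sum_u f(u)\chi(su)$. For $s\ne0$, the Cauchy--Schwarz inequality and orthogonality give
\[N^4|\widehat\mu(s)|^2\le N\sum_{a\in\F_p}\Big|\sum_{b\in A}\chi(sb^2-2sab)\Big|^2=pN^2,\]
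so $|\widehat\mu(s)|\le\sqrt p/N$. By Fourier inversion, the quantity to be bounded is at most $p^{-1}\sum_{s\ne0}|\widehat\mu(s)\widehat f(s)\widehat g(s)|$. The lemma now follows from Cauchy--Schwarz and Parseval's identity.
\end{proof}

The next lemma is the energy recursion. We prove it in Section \ref{sec:recursion}.

\begin{lemma}\label{recursion}
For every distribution $f$,
\[\|\mu*f\|_2^2\le\frac8p+\frac{64\|f\|_2}{N}.\]
\end{lemma}

\begin{corollary}\label{energy}
If $N\ge\sqrt p$, then $\|\mu_k\|_2\le65\big(p^{-1/2}+N^{-1+2^{-k}}\big)$ for all $k\ge0$.
\end{corollary}

\begin{proof}
The case $k=0$ is clear. If the bound holds for $k$, then Lemma \ref{recursion} gives
\[\|\mu_{k+1}\|_2^2\le\frac8p+64\cdot65\left(\frac1{N\sqrt p}+N^{-2+2^{-k}}\right)\le65^2\left(\frac1p+N^{-2+2^{-k}}\right).\]
Taking square roots completes the induction.
\end{proof}

\subsection{Proof of Lemma \ref{recursion}}\label{sec:recursion}

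By a \emph{line} we mean a line $y=ax+c$ with $a,c\in\F_p$. We say that $Q\in\F_p[x,y,z]$ \emph{vanishes along} this line if $Q(x,ax+c,a)$ is the zero polynomial in $x$. We write $\deg_{x,y}$ for the total degree in $x$ and $y$.

\begin{lemma}\label{count}
Let $D\le p$, and let $\LL$ be a set of lines with at most $D$ different slopes and at most $D$ lines of each slope. Suppose that $Q\ne0$ vanishes along every line of $\LL$, and that $e:=\deg_{x,y}Q<D$. Then $|\LL|\le2Dh+e$, where $h:=\deg_zQ$.
\end{lemma}

\begin{proof}
Note that a non-zero $R\in\F_p[x,y]$ vanishes along at most $\deg R$ lines, because each such line gives a factor $y-ax-c$ of $R$.

Both $e$ and $h$ are additive under multiplication, and a product vanishes along a line only if one of its factors does. We may therefore assume that $Q$ is irreducible.

\textbf{Case 1:} $e\le h$. There are at most $h$ slopes $a$ for which $Q(x,y,a)$ is the zero polynomial, and they account for at most $Dh$ lines. Every other slope accounts for at most $e\le h$ lines. Hence $|\LL|\le2Dh$.

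\textbf{Case 2:} $e>h$. If $h=0$, the first observation gives $|\LL|\le e$, so let $h\ge1$. By the chain rule, $Q':=\partial_xQ+z\,\partial_yQ$ vanishes along every line of $\LL$.

We claim that $Q'\ne0$. Let $\sum_{i=0}^e q_i(z)x^iy^{e-i}$ be the part of $Q$ of top degree in $x,y$. If $Q'=0$, then
\[(i+1)q_{i+1}+(e-i)zq_i=0\qquad(0\le i<e).\]
Since $e<p$, each $q_i$ is then a non-zero constant times $z^iq_0$. The $q_i$ are not all zero, so $h\ge\deg q_e\ge e$, a contradiction.

As $\deg_{x,y}Q'<e$, the irreducible polynomial $Q$ does not divide $Q'$. By Gauss's lemma the two are coprime in $\F_p(x,y)[z]$, so their resultant $R\in\F_p[x,y]$ with respect to $z$ is non-zero. The resultant lies in the ideal $(Q,Q')$ of $\F_p[x,y,z]$, and hence vanishes along every line of $\LL$. It is a determinant of order at most $2h+1$ whose entries have degree at most $e$. Therefore $|\LL|\le(2h+1)e\le2Dh+e$.
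\end{proof}

Now fix a distribution $f$. Give each point $(b,v)\in A\times\F_p$ the weight $w(b,v):=f(2v-b^2)$. For $a\in A$ and $c\in\F_p$, the line $y=ax+c$ then has total weight
\[W(a,c):=\sum_{b\in A}w(b,ab+c)=\sum_{b\in A}f\big(2c+a^2-(a-b)^2\big).\]
The definitions give
\begin{equation}\label{mass}
\sum w=N,\qquad \sum w^2=N\|f\|_2^2,\qquad \sum_{c\in\F_p}W(a,c)=N\quad(a\in A).
\end{equation}
The map $b\mapsto(a-b)^2$ is at most two-to-one. Using Cauchy--Schwarz for the second bound, we get
\begin{equation}\label{max}
W(a,c)\le2,\qquad W(a,c)^2\le2N\|f\|_2^2.
\end{equation}
Let $\LL_\tau$ be the set of lines with slope in $A$ and total weight at least $\tau$.

\begin{lemma}\label{heavy}
If $\tau\ge8N/p$, then $|\LL_\tau|\le512N^2\|f\|_2^2/\tau^3$.
\end{lemma}

\begin{proof}
We may assume that $\LL_\tau$ is non-empty. Set
\[M:=\frac{16N}{\tau^2},\qquad D:=\frac{8N}{\tau},\qquad H:=M\|f\|_2^2,\qquad m(b,v):=\lfloor Mw(b,v)\rfloor.\]
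By \eqref{max} and the hypothesis on $\tau$, we have $N\le D\le p$ and $H\ge1$.

We look for $Q\ne0$ with $\deg_{x,y}Q<D$ and $\deg_zQ<H$ such that
\begin{equation}\label{contact}
t^{m(b,v)}\ \text{ divides }\ Q(b+t,\,v+zt,\,z)\ \text{ in }\F_p[t,z],\qquad\text{for all }(b,v)\in A\times\F_p.
\end{equation}
There are more than $D^2H/2=2MNH$ monomials available. The coefficient of $t^i$ in $Q(b+t,v+zt,z)$ is a polynomial in $z$ of degree less than $H+i$, so it has at most $H+i+1$ coefficients. Thus a point with $m(b,v)=m$ imposes at most $m(H+m)$ homogeneous linear conditions on $Q$. By \eqref{mass}, the total number of conditions is at most
\[HM\sum w+M^2\sum w^2=2MNH.\]
Hence such a $Q$ exists.

Let $y=ax+c$ be a line of $\LL_\tau$. Taking $v=ab+c$ and $z=a$ in \eqref{contact}, we see that $Q(x,ax+c,a)$ is divisible by $(x-b)^{m(b,ab+c)}$ for each $b\in A$. These exponents add up to at least
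\[M\,W(a,c)-N\ge M\tau-N=2D-N\ge D.\]
Since $Q(x,ax+c,a)$ has degree less than $D$, it is zero. So $Q$ vanishes along every line of $\LL_\tau$.

These lines have at most $N\le D$ slopes. By \eqref{mass}, at most $N/\tau\le D$ of them share a slope. Lemma \ref{count} now gives $|\LL_\tau|\le2DH+D\le4DH$, which is the stated bound.
\end{proof}

\paragraph{Proof of Lemma \ref{recursion}:}
We have $(\mu*f)(u)=N^{-2}\sum_{a\in A}W\big(a,(u-a^2)/2\big)$. By Cauchy--Schwarz,
\[\|\mu*f\|_2^2\le N^{-3}\sum_{a\in A,\;c\in\F_p}W(a,c)^2.\]
Put $\tau_0:=8N/p+32\|f\|_2$. Every $s\ge0$ satisfies $s^2\le\tau_0s+\int_{\tau_0}^\infty2\tau\,\mathbf{1}_{\{s\ge\tau\}}\,d\tau$. Hence \eqref{mass} and Lemma \ref{heavy} give
\[\sum_{a,c}W(a,c)^2\le\tau_0N^2+\int_{\tau_0}^\infty2\tau|\LL_\tau|\,d\tau\le\tau_0N^2+\frac{1024N^2\|f\|_2^2}{\tau_0}\le N^2\left(\frac{8N}{p}+64\|f\|_2\right).\]
Dividing by $N^3$ proves the lemma. \hfill$\square$

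\section{Proofs of Theorems \ref{odd} and \ref{even}}

Let $n=2d+1$ or $n=2d$, and define $k$, $l$, and $\delta$ by
\[(k,l,\delta):=\Big(d,\ d,\ \frac1{3\cdot2^{d-1}}\Big)\ \text{ if }n=2d+1,\qquad (k,l,\delta):=\Big(d-1,\ d,\ \frac1{2^d}\Big)\ \text{ if }n=2d.\]
In both cases $n=1+k+l$, and
\[2^{-k}+2^{-l}=3\delta,\qquad 2^{-l}\le2^{-k}\le2\delta,\qquad \delta\le1/8.\]
The hypothesis of either theorem reads $N\ge Cp^{1/(2-2\delta)}$. So if we put $\theta:=\sqrt p/N$ and $\eta:=\theta N^\delta$, then $\theta\le\eta\le C^{-7/8}\le1$.

Apply Lemma \ref{fourier} with $f=\mu_k$ and $g=\mu_l$, and then Corollary \ref{energy}. For every $\lambda\in\F_p$ we obtain
\begin{align*}
\left|\frac{p\,\nu_n(\lambda)}{N^{2n}}-1\right|\le p\,\theta\,\|\mu_k\|_2\|\mu_l\|_2
&\le65^2\,\theta\big(1+\theta N^{2^{-k}}\big)\big(1+\theta N^{2^{-l}}\big)\\
&\le65^2(\eta+2\eta^2+\eta^3)\le130^2\eta.
\end{align*}
For $C=10^6$ the right side is less than $1/2$. Thus $\nu_n(\lambda)\sim N^{2n}/p$ for every $\lambda$, and in particular $\Delta(A^n)=\F_p$. \hfill$\square$

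\section{Proof of Theorem \ref{dot}}

Let $\mu$ now be the distribution of $ab$. Lemma \ref{fourier} holds with the same proof, using $\chi(sab)$ in the inner sum. In Section \ref{sec:recursion} take $w(b,v):=f(-v)$, so that
\[W(a,c)=\sum_{b\in A}f(-c-ab),\qquad(\mu*f)(u)=N^{-2}\sum_{a\in A}W(a,-u).\]
The identities \eqref{mass} still hold, and so do the bounds \eqref{max} for $a\ne0$. Lemma \ref{heavy} therefore holds for the lines of non-zero slope. If $0\in A$, the lines of slope $0$ add $N^2\|f\|_2^2\le N^2\|f\|_2$ to $\sum W^2$. So Lemma \ref{recursion} holds with $65$ in place of $64$, and Corollary \ref{energy} holds with $66$ in place of $65$. The computation of the previous section, with $n=6$, gives a relative error of at most $132^2C^{-7/8}<1/2$. \hfill$\square$

\end{document}
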